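\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\Op}{O_{\prec}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\slope}{\mathrm m}
\DeclareMathOperator{\Exp}{Exp}

\title{Exponential last passage percolation under a one-point upper large deviation event: the full field and its geodesic}
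\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We condition exponential last passage percolation on an upper large deviation of the passage time to one site at distance of order $N$. We couple the conditioned field and its geodesic to two independent Brownian bridges, with a uniform error $N^{1/3}(\log N)^C$. For the field, the exponent $1/3$ is optimal. On the scale $N^{1/3}$ we obtain the KPZ fixed point with narrow wedge, half-Brownian or Brownian initial condition, depending on the location. This proves all three conjectures of Baik, Cordaro and Tripathi. The proofs are probabilistic and use a time reversal of the conditioned field.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

We write $e_1=(1,0)$, $e_2=(0,1)$ and $|v|=|v_1|+|v_2|$, and we order the plane coordinatewise. A path is a finite sequence in $\Z^2$ with steps $e_1$ or $e_2$.

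\begin{definition}[Exponential LPP]
Under $\PP$, let $\omega_v$, $v\in\N^2$, be independent $\Exp(1)$ variables, where $\Exp(\rho)$ has rate $\rho$. The weight of a path is the sum of $\omega$ over its vertices. We denote by $\LL(v)$ the largest weight of a path from $(1,1)$ to $v$, and call the maximizer the geodesic to $v$. Non-integer coordinates are rounded up, and $\LL(0)=0$.
\end{definition}

The unconditioned model is well understood.
\begin{itemize}
\item Rost \cite{Ros81} proved that $\LL(Nv)/N\to g(v):=(\sqrt{v_1}+\sqrt{v_2})^2$.
\item Johansson \cite{Joh00} showed that the fluctuations have order $N^{1/3}$ and the GUE Tracy--Widom law. He also found the upper large deviation rate.
\item The rescaled field converges to the KPZ fixed point \cite{MQR21}, and the passage times between pairs of points converge to the directed landscape \cite{DOV22,DV21}.
\end{itemize}

Fix $a,b>0$ and $\ell>g(a,b)$, and set
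\[
\dd=(a,b),\qquad z=(\lceil aN\rceil,\lceil bN\rceil),\qquad T=\ell N,\qquad \PP_N=\PP(\,\cdot\mid\LL(z)=T).
\]
Baik, Cordaro and Tripathi \cite{BCT25} studied $\PP_N$ in a cone inside the rectangle with corner $z$. There they proved a law of large numbers, a multi-point limit near the diagonal, and a two-point limit for points on the same side of the diagonal. They made three conjectures: a law of large numbers in the whole quadrant (Conjecture 1.3), the fluctuations in the whole quadrant (Conjecture 1.6), and a Brownian bridge limit for the geodesic (Section 2.3). Baik and Tripathi \cite{BT26} then found the one-point fluctuations in two of the three regions of Conjecture 1.6 and on the boundaries between the regions. We prove the three conjectures in full, in a quantitative form.

\subsection{Conditional law of large numbers and Gaussian fluctuations}

For $\rho\in(0,1)$ define
\[
\Lambda_\rho(v)=\frac{v_1}{\rho}+\frac{v_2}{1-\rho},\qquad
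\chi_\rho(v)=-\partial_\rho\Lambda_\rho(v)=\frac{v_1}{\rho^2}-\frac{v_2}{(1-\rho)^2},\qquad
\xi_\rho=(\rho^2,(1-\rho)^2).
\]
Then $g=\inf_\rho\Lambda_\rho$, $g(\xi_\rho)=\Lambda_\rho(\xi_\rho)=1$ and $\chi_\rho(\xi_\rho)=0$. The equation $\Lambda_\rho(\dd)=\ell$ has two roots in $(0,1)$,
\[
\rho_\pm=\frac{\ell+a-b\pm\sqrt D}{2\ell},\qquad D=\ell^2-2(a+b)\ell+(a-b)^2 .
\]
We abbreviate the subscript $\rho_\pm$ to $\pm$. The direction $\xi_-$ is steeper than $\dd$, and $\xi_+$ is flatter. Put
\[
\sigma_\pm^2=\mp\chi_\pm(\dd)=\frac{\sqrt D}{\rho_\pm(1-\rho_\pm)},\qquad t_\pm(v)=\frac{\chi_\pm(v)}{\chi_\pm(\dd)} .
\]
Thus the line through $v$ parallel to $\xi_\pm$ meets the diagonal $\R\dd$ at $t_\pm(v)\dd$. Let $\tau(v)$ be the point of $[0,N]$ closest to $\min\{t_+(v),t_-(v)\}$, and let
\begin{equation}\label{eq:H}
H(v)=\ell\tau(v)+g(v-\tau(v)\dd).
\end{equation}
Where $0<\tau<N$, we have $H=\min\{\Lambda_+,\Lambda_-\}$. Finally, let $\ee$ be the vector with $\Lambda_\pm(\ee)=\mp1$.

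Given standard Brownian bridges $B_\pm$, extended by zero outside $[0,1]$, define
\begin{equation}\label{eq:F}
W_\pm(t)=\sigma_\pm\sqrt N\,B_\pm(t/N),\qquad Y_\pm(v)=\Lambda_\pm(v)+W_\pm(t_\pm(v)),\qquad
F=H+\min\{Y_+,Y_-\}-\min\{\Lambda_+,\Lambda_-\}.
\end{equation}
We denote by $\Gamma$ the geodesic to $z$, and set $S_K=\{v\in\N^2:|v|\le KN,\ 1/K\le v_2/v_1\le K\}$.

\begin{thm}[Strong approximation]\label{thm:main}
For each $N$ there is a coupling of a field with law $\PP_N$ and two independent standard Brownian bridges $B_\pm$ with the following property. For every $K$ there is $C$ such that, with probability $1-O(N^{-k})$ for every $k$:
\begin{enumerate}[(a)]
\item $|\LL(v)-F(v)|\le N^{1/3}(\log N)^C$ for all $v\in S_K$;
\item every point $u=t\dd+s\ee$ of $\Gamma$ satisfies
\[
\Big|s-\frac{W_+(t)-W_-(t)}2\Big|+\Big|\LL(u)-\ell t-\frac{W_+(t)+W_-(t)}2\Big|\le N^{1/3}(\log N)^C .
\]
\end{enumerate}
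\end{thm}

To compare with \cite{BCT25}, let $\slope=\frac{\rho_+(1-\rho_-)}{\rho_-(1-\rho_+)}=\frac{\ell-a-b+\sqrt D}{\ell-a-b-\sqrt D}$. For $v=(xaN,ybN)$ one has
\[
t_+(v)=N\frac{\slope y-x}{\slope-1},\qquad t_-(v)=N\frac{\slope x-y}{\slope-1},\qquad H(v)=Nh(x,y),
\]
where $h$ is the function of \cite[Conjecture 1.3]{BCT25}. In the notation of that paper, $\sigma_\pm=\sqrt2\sigma\mathsf c_\pm$ and $\mathbf v_2=\sigma\ee$. Write the linearly interpolated geodesic as $t\mapsto t\dd+\gamma(t)\ee$.

\begin{cor}\label{cor:conj}
Under $\PP_N$, we have $\LL(xaN,ybN)/N\to h(x,y)$ in probability, locally uniformly in $x,y>0$. Moreover, the following limits hold jointly in distribution, locally uniformly in $x,y>0$ with $x\ne y$ and in $(s,t)\in\R\times(0,1)$, with $B_+$ and $B_-$ independent:
\begin{align*}
\frac{\LL(xaN,ybN)-Nh(x,y)}{\sqrt N}&\to
\begin{cases}\sigma_+B_+\big(\frac{\slope y-x}{\slope-1}\big),&y<x,\\ \sigma_-B_-\big(\frac{\slope x-y}{\slope-1}\big),&y>x,\end{cases}\\
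\frac{\LL(tN\dd+s\sqrt N\ee)-t\ell N}{\sqrt N}&\to\min\{\sigma_+B_+(t)-s,\ \sigma_-B_-(t)+s\},\\
\Big(\frac{\gamma(tN)}{\sqrt N},\ \frac{\LL(tN\dd+\gamma(tN)\ee)-t\ell N}{\sqrt N}\Big)&\to\Big(\frac{\sigma_+B_+(t)-\sigma_-B_-(t)}2,\ \frac{\sigma_+B_+(t)+\sigma_-B_-(t)}2\Big).
\end{align*}
\end{cor}

This contains the three theorems of \cite{BCT25}, Conjectures 1.3 and 1.6(b), and the geodesic conjecture.

\subsection{Conditional fluctuations on the KPZ scale}

Let $\kappa=(\rho(1-\rho))^{-1/3}$ and $\eta_\rho=\frac2\kappa(\rho,\rho-1)$, so that $\Lambda_\rho(\eta_\rho)=0$ and $\chi_\rho(\eta_\rho)=2\kappa^2$. For a base point $p$, define
\[
\mathfrak h_N(x,t)=\frac{\LL(p+tN\xi_\rho+xN^{2/3}\eta_\rho)-\LL(p)-tN}{\kappa N^{1/3}},\qquad x\in\R,\ t>0.
\]
Let $\mathfrak L$ be the directed landscape, and let $\mathfrak b$ be an independent two-sided Brownian motion with $\EE\,\mathfrak b(y)^2=2|y|$. For $J\subset\R$, set
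\[
\mathfrak h^J(x,t)=\sup_{y\in J}\{\mathfrak b(y)+\mathfrak L(y,0;x,t)\}.
\]
This is the KPZ fixed point with narrow wedge, half-Brownian or Brownian initial condition when $J$ is $\{0\}$, a half-line or $\R$.

\begin{thm}[KPZ limits]\label{thm:kpz}
Under $\PP_N$, the finite-dimensional distributions of $\mathfrak h_N$ converge to those of $\mathfrak h^J$ in the following cases.
\begin{enumerate}[(a)]
\item $J=\{0\}$, if $p=0$ and $\rho\notin[\rho_-,\rho_+]$, or if $p=z$ and $\rho\in(\rho_-,\rho_+)$.
\item $J=[0,\infty)$ if $(p,\rho)$ is $(0,\rho_-)$ or $(z,\rho_+)$, and $J=(-\infty,0]$ if $(p,\rho)$ is $(0,\rho_+)$ or $(z,\rho_-)$.
\item $J=\R$, if $\rho=\rho_\pm$ and $p=N(\tau\dd+r\xi_\pm)$ with fixed $\tau\in(0,1)$ and $r>0$.
\end{enumerate}
The evaluation points may be moved by $O(1)$.
\end{thm}

The three cases cover every macroscopic point of the open quadrant off the segment $[0,z]$. Since $t^{-1/3}\mathfrak L(0,0;0,t)$ has the GUE Tracy--Widom law, part (a) proves Conjectures 1.6(a) and 1.6(c) of \cite{BCT25}. The theorem also shows that the exponent $1/3$ in Theorem \ref{thm:main}(a) cannot be lowered in any region. Indeed, along the rays $p+\R_+\xi_\rho$ the increments of $F$ are deterministic with probability tending to one, while those of $\LL$ fluctuate on the scale $N^{1/3}$.

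\subsection{The field near the conditioning point}

Let $G(x)$, $x\in\Z_{\ge0}^2$, be the last passage times from the origin for the following independent weights: $0$ at the origin, $\Exp(\rho_-)$ on the horizontal axis, $\Exp(1-\rho_+)$ on the vertical axis, and $\Exp(1)$ elsewhere. This model encodes TASEP started from a shock.

\begin{thm}[Local limit]\label{thm:local}
If $l=o(N)$, then the total variation distance between $(\LL(z)-\LL(z-x))_{0\le x\le(l,l)}$ under $\PP_N$ and $(G(x))_{0\le x\le(l,l)}$ tends to zero.
\end{thm}

All our results also hold under the conditioning $\LL(z)>T$; see Remark \ref{rem:tail}. We keep $\ell$ fixed throughout, so moderate deviations are not covered. We do not claim that the power of $\log N$, or the error in Theorem \ref{thm:main}(b), is sharp.

\subsection{Comparison with earlier results}

The closest work is \cite{BT26}. It proves one-point Tracy--Widom limits in the cone based at $z$, one-point Gaussian limits in the two strips, and one-point BBP limits on the four rays of Theorem \ref{thm:kpz}(b). It also explains how the law of large numbers follows from the large deviation principle of \cite{Aga25}. It leaves the outer region, where $\tau=0$, and the neighborhood of $z$ to future work. To our knowledge, the following are new: the Tracy--Widom limit in the outer region, the off-diagonal process limits, the independence of the two sides, the limit of the geodesic, the error bound, and Theorem \ref{thm:local}. For the geodesic, the transversal exponent $1/2$ was found by Basu and Ganguly \cite{BG23}.

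Several of our statements have continuum counterparts. For the conditioned KPZ fixed point, the limit near the diagonal is due to Liu and Wang \cite{LW24}, and a local field at the conditioning point to Liu and Zhang \cite{LZ25}. A half-Brownian limit at the edge of the affected region was obtained recently by Liu, Liu and Ying \cite{LLY26}. Ganguly, Hegde and Zhang \cite{GHZ23} proved the Brownian bridge limit for the geodesic of the directed landscape.

\subsection{Method of proof and outline of the paper}

We use no multi-point formulas. A Chernoff bound first confines $\Gamma$ to a thin tube, and it follows that the weights outside the tube are i.i.d.\ up to a negligible error in total variation. We then read the field backwards from $z$. It becomes a last passage model with dual weights, started from the north and east sides of the rectangle. Given the dual weights, these two sides are independent random walk bridges above barriers, and they produce $B_-$ and $B_+$. The conditioning makes the original weights larger and the dual weights smaller. These two comparisons carry the boundary values into the rectangle, one from above and one from below.

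The two walks have different variances unless $a=b$. This explains the correlation between the position and the weight of the geodesic, for which \cite{BCT25} had only a computation.

Dual weights, and the duality between geodesics and competition interfaces, are familiar from the stationary model \cite{BCS06,FP05}. Lemma \ref{lem:dual} is a form of the Gibbs property of the RSK line ensemble, and our use of it is in the spirit of the tangent method of \cite{GH22}. That upper deviations are realized by time-reversed shocks goes back, at the hydrodynamic level, to Jensen and Varadhan \cite{Var04}. The Gaussian fluctuations of shocks were studied in \cite{FF94}.

Section \ref{sec:prelim} collects known results. Section \ref{sec:tube} treats the tube. Section \ref{sec:dual} treats the dual weights and proves Theorem \ref{thm:local}. Theorems \ref{thm:main} and \ref{thm:kpz} are proved in Sections \ref{sec:main} and \ref{sec:kpz}.

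\section{Preliminaries}\label{sec:prelim}

A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$, and an event is negligible if its probability is. We write $X\prec X'$ if, for some $C$, the event $X>(\log N)^CX'$ is negligible, and $\Op(X')$ stands for a term $X$ with $|X|\prec X'$. Such bounds are uniform in the lattice points involved, which have size $O(N)$. By a union bound they hold simultaneously, and may be applied to random points. We discard negligible events without comment. The constants $c,C>0$ may depend on $a,b,\ell,K$, and on a compact subset of $(0,1)$ containing the parameters $\rho$ in use.

We assume that $z=N\dd$. In general one replaces $\dd$ by $z/N$. This changes $\rho_\pm$ and $\sigma_\pm$ by $O(1/N)$, and changes $\Lambda_\pm$, $t_\pm$, $H$ and the exponent in (R3) below by $O(1)$. None of our estimates is affected.

For $u\le v$, let $\LL(u;v)$ be the largest weight of a path from $u$ to $v$, not counting $\omega_u$. Thus $\LL(v)\ge\LL(u)+\LL(u;v)$, with equality if $u$ is on the geodesic to $v$. Set
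\[
\lambda=\rho_+-\rho_-\in(0,1),\qquad \Phi=\int_{\rho_-}^{\rho_+}\Lambda_\rho(z)\,d\rho .
\]
We use the following known results. The first five concern $\PP$.

\begin{enumerate}[(R1)]
\item For $0<\alpha\le\beta<1$, we have $\EE e^{(\beta-\alpha)\LL(v)}\le\exp\int_\alpha^\beta\Lambda_\rho(v)\,d\rho$. By Rains' identity \cite{Rai00}, \cite[Section 2]{EJS23}, equality holds after boundary weights of rates $\beta$ and $1-\alpha$ are added.

\item If $1/K\le v_2/v_1\le K$ and $s>0$, then $\PP(\LL(v)\le g(v)-s|v|^{1/3})\le Ce^{-cs^3}$ \cite{Joh00}, \cite[Theorem 2]{LR10}.

\item The density $f$ of $\LL(z)$ at $T$ satisfies $f\sim\frac{\sqrt{ab}}{2\pi DN}e^{\Phi-\lambda T}$ \cite[Lemma 6.3]{BCT25}. We need only the lower bound.

\item Fix $\rho$, and give a point $v$ the space-time coordinates $\big(\chi_\rho(v)/(2\kappa^2N^{2/3}),\Lambda_\rho(v)/N\big)$. As a function of the coordinates of $u$ and $v$, the field $(\LL(u;v)-\Lambda_\rho(v-u))/(\kappa N^{1/3})$ converges in distribution to $\mathfrak L$, uniformly on compact sets of pairs with distinct times \cite[Theorems 1.7 and 1.8]{DV21}.

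\item Take i.i.d.\ weights on $\Z\times\N$ and an independent two-sided random walk $(X_j)$ with $\Exp(\rho)$ increments. Let $v_2$ be of order $N$. Let $j_*$ maximize the sum of $X_j$ and the last passage time from $(j,1)$ to $v$. Then $N^{-2/3}\chi_\rho(v-j_*e_1)$ is tight \cite[Theorem 2.2]{BCS06}, \cite[Appendix B]{EJS23}.

\item Let $U_1<\dots<U_{k-1}$ be the order statistics of $k-1$ uniform variables on $[0,1]$, with $U_0=0$, $U_k=1$ and $k=O(N)$. Then $|kU_j-j|\prec\sqrt j$, and there is a Brownian bridge $B$ with $|kU_j-j-\sqrt kB(j/k)|\prec1$. (Write $U_j$ as a ratio of sums of exponentials and apply \cite{KMT76}.) Also, any $l\le k/2$ of the variables $k(U_j-U_{j-1})$ are within total variation distance $O(l/k)$ of i.i.d.\ $\Exp(1)$ variables \cite{DF87}.
\end{enumerate}

\begin{lem}\label{lem:iid}
Under $\PP$, the following hold simultaneously for $u\le v$ and for $\rho$ in a compact subset of $(0,1)$. With $x=v-u$, every path from $u$ to $v$ has weight at most
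\begin{equation}\label{eq:U}
\Lambda_\rho(x)-c\,\frac{\chi_\rho(x)^2}{1+|x|}+\Op\big((1+|x|)^{1/3}\big).
\end{equation}
If $x=r\xi_\rho+O(1)$ with $r\ge0$, then
\begin{equation}\label{eq:L}
\LL(u;v)\ge r-\Op\big((1+r)^{1/3}\big).
\end{equation}
\end{lem}

\begin{proof}
Apply (R1) with $\alpha,\beta=\rho'\mp\theta/2$ and $\theta=c(1+|x|)^{-1/3}$. The integral equals $\theta\Lambda_{\rho'}(x)+O(1)$, so Markov's inequality bounds the weights by $\Lambda_{\rho'}(x)+\Op((1+|x|)^{1/3})$. A grid of mesh $1/N$ makes this simultaneous in $\rho'$. Choosing $\rho'=\rho+c\chi_\rho(x)/(1+|x|)$ and expanding to second order gives \eqref{eq:U}. The bound \eqref{eq:L} follows from (R2) and $\omega_u\prec1$.
\end{proof}

We will often use two elementary inequalities. For $A,\theta>0$ and $y\ge0$,
\begin{equation}\label{eq:young}
A\sqrt y-\theta y\le A^2/\theta,\qquad A\sqrt y-cy^2/N\le CA^{4/3}N^{1/3}.
\end{equation}
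We will also use the Brownian modulus of continuity,
\begin{equation}\label{eq:holder}
|W_\pm(t)-W_\pm(t')|\prec1+|t-t'|^{1/2}\qquad\text{for all }t,t'\in\R .
\end{equation}

\section{Localization of the conditioning}\label{sec:tube}

\subsection{The tube}

Let $R=\{v\in\N^2:v\le z\}$, $M=\LL(z)-\omega_z$ and $\varphi(x)=e^{x-T}1_{x\le T}$. Neither $M$ nor $\Gamma$ depends on $\omega_z$, and $f=\EE\varphi(M)$. Under $\PP_N$, the weights other than $\omega_z$ have density $\varphi(M)/f$ with respect to $\PP$, and $\omega_z=T-M$. This is the version of the conditional law obtained from shrinking windows around $T$, as in \cite{BCT25}.

Define $\QQ(A)=\EE[1_Ae^{\lambda M-\Phi}]$. By (R1), $\QQ$ has mass at most one. Since $\varphi(x)\le e^{\lambda(x-T)}$, (R3) gives
\begin{equation}\label{eq:PQ}
\PP_N(A)\le CN\,\QQ(A)\qquad\text{for events $A$ not involving $\omega_z$.}
\end{equation}
In the same way, $\PP_N(T-M>s)\le CNe^{-(1-\lambda)s}$. Hence $|T-M|\prec1$.

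Put $\psi=\Lambda_+-\Lambda_-$. This linear function vanishes on the diagonal and is positive above it. Every $u$ can be written as $u=t(u)\dd-\frac12\psi(u)\ee$, where $t(u)=(\Lambda_+(u)+\Lambda_-(u))/(2\ell)$. For $u\in R$ we have $t(u)\asymp|u|$ and $N-t(u)\asymp|z-u|$. Define
\[
\delta(t)=(1+\min\{t,N-t\})^{1/2},\qquad \TT=\{u\in R:|\psi(u)|\le(\log N)^2\delta(t(u))\}.
\]

\begin{lem}\label{lem:tube}
\begin{enumerate}[(a)]
\item The lower bound \eqref{eq:L} holds under $\PP_N$.
\item The event $\Gamma\not\subset\TT$ is negligible under $\QQ$ and under $\PP_N$.
\item Under $\PP_N$, we have $\LL(u)=\ell t(u)+\Op(\delta(t(u)))$ for $u\in\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replace $\omega_z$ by zero, which can only decrease $\LL(u;v)$. The event $A$ that \eqref{eq:L} then fails is decreasing and $\PP$-negligible. Since $e^{\lambda M}$ is increasing, Harris' inequality gives $\QQ(A)\le\PP(A)$. Now use \eqref{eq:PQ}.

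(b) Let $u\in R\setminus\{z\}$, $t=t(u)$, $X=\LL(u)$ and $X'=\LL(u;z)-\omega_z$. Under $\PP$, the variables $X$ and $X'$ are independent, and $M=X+X'$ if $u\in\Gamma$. Let $\theta=c/\delta(t)$ and $|\theta_\pm|\le\theta$.

Suppose that $t\le N/2$, so that $\theta^2|u|\le C$. Apply (R1) to $X$ with the parameters $\rho_\pm+\theta_\pm$, and to $X'$ with the parameters $\rho_\pm$. This gives
\[
\int_{\{u\in\Gamma\}}e^{(\theta_+-\theta_-)X}\,d\QQ\le C\exp\big(\theta_+\Lambda_+(u)-\theta_-\Lambda_-(u)\big).
\]
The choices $\theta_+=\theta_-=\pm\theta$ and $(\theta_+,\theta_-)=(\pm\theta,0)$ yield
\begin{equation}\label{eq:chernoff}
\QQ(u\in\Gamma)\le Ce^{-\theta|\psi(u)|},\qquad \QQ\big(u\in\Gamma,\ |X-\Lambda_+(u)|>s\big)\le Ce^{-\theta s}.
\end{equation}
If $t>N/2$, we exchange the roles of the two variables and obtain \eqref{eq:chernoff} with $X'-\Lambda_+(z-u)$ in place of $X-\Lambda_+(u)$. The first bound and \eqref{eq:PQ} prove (b).

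(c) For $u\in\Gamma$, the claim follows from the second bound, \eqref{eq:PQ} and $|T-M|\prec1$. Now let $u\in\TT$. Let $u'$ be either the last point of $\Gamma$ that is $\le u$, or the first that is $\ge u$. It shares a coordinate with $u$, and $\psi(e_1),\psi(e_2)\ne0$. Therefore
\[
|u-u'|\le C|\psi(u)-\psi(u')|\prec\delta(t(u))+|u-u'|^{1/2},
\]
and so $|u-u'|\prec\delta(t(u))$. Since $\LL$ is monotone, the two choices of $u'$ bound $\LL(u)$ from below and from above.
\end{proof}

Let $\Pi$ be a family of paths from $(1,1)$ to $z$ that includes all such paths contained in $\TT$. Let $M_\Pi$ be the largest weight of a path in $\Pi$, not counting $\omega_z$. Define $\PP^\Pi$ in the same way as $\PP_N$, with $M_\Pi$ in place of $M$.

\begin{lem}\label{lem:TV}
The total variation distance between $\PP^\Pi$ and $\PP_N$ is negligible.
\end{lem}

\begin{proof}
Consider the two measures before normalization, with densities $\varphi(M_\Pi)$ and $\varphi(M)$. They coincide on $\{\Gamma\subset\TT\}$. Both densities are at most $e^{\lambda(M-T)}$, so both measures give the complement a mass at most $e^{\Phi-\lambda T}\QQ(\Gamma\not\subset\TT)$. By (R3) and Lemma \ref{lem:tube}(b), this is a negligible multiple of $f$.
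\end{proof}

Take $\Pi$ to consist of the paths in $\TT$. Under $\PP^\Pi$, the weights outside $\TT$ are i.i.d.\ and independent of those inside. Complete them with fresh variables to an i.i.d.\ field $\tilde\omega$ on $\Z^2$. We obtain a coupling of $\omega\sim\PP_N$ and $\tilde\omega$ with two properties:
\begin{itemize}
\item $\omega=\tilde\omega$ on $\N^2\setminus\TT$, outside a negligible event;
\item for any row, $\tilde\omega$ above the row is independent of $\omega$ on and below it, up to a negligible error in total variation.
\end{itemize}
In particular, \emph{\eqref{eq:U} holds under $\PP_N$ for all paths that avoid $\TT$.}

\begin{remark}\label{rem:tail}
For the conditioning $\LL(z)>T$, replace $\varphi(x)$ by $\min\{1,e^{x-T}\}$, and let $\PP^\Pi$ be $\PP$ conditioned on $M_\Pi+\omega_z>T$. The new function lies between $\varphi(x)$ and $e^{\lambda(x-T)}$, so \eqref{eq:PQ} and the two lemmas remain true. Also $0<\LL(z)-T\prec1$, by (R1) and (R3). The rest of the paper is unchanged, except that in Section \ref{sec:dual} one also conditions on the value of $\LL(z)$.
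\end{remark}

\subsection{A first estimate of the field}

Let $v\in S_K$ and $\tau=\tau(v)$. Write $v=\tau\dd+r\xi_\rho$ with $r\ge0$, taking $\rho=\rho_-$ if $r=0$. Then $H(v)=\ell\tau+r$, and $\rho=\rho(v)$ stays in a compact subset of $(0,1)$. By the definition of $\tau$, we have $\rho\notin(\rho_-,\rho_+)$ if $\tau<N$, and $\rho\in[\rho_-,\rho_+]$ if $\tau>0$. Since $\ell-\Lambda_\rho(\dd)$ is positive exactly between its simple zeros $\rho_\pm$,
\begin{equation}\label{eq:sign}
(t-\tau)(\ell-\Lambda_\rho(\dd))\le0\qquad\text{for all }t\in[0,N].
\end{equation}
Set $E(v)=\delta(\tau)+(1+r)^{1/3}$. Both $\tau$ and $r$ are Lipschitz functions of $v$, so
\begin{equation}\label{eq:Ez}
E(v)\le C(1+|v-z|)^{1/2}.
\end{equation}

\begin{prop}\label{prop:apriori}
Under $\PP_N$, the following hold for $v\in S_K$.
\begin{enumerate}[(a)]
\item $\LL(v)=H(v)+\Op(E(v))$.
\item Let $u$ be the last point of $\TT$ on the geodesic to $v$. Then $|t(u)-\tau|\prec(1+r)^{1/3}E(v)$. Every point $w$ of this geodesic from $u$ onwards satisfies $\chi_\rho(v-w)^2\prec NE(v)$.
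\end{enumerate}
\end{prop}

\begin{proof}
Write $E=E(v)$. Choose a point of $\TT$ that is $\le v$ and within $O(1)$ of $\tau\dd$. Passing through it and using Lemma \ref{lem:tube}(a) and (c), we get $\LL(v)\ge H(v)-\Op(E)$.

For the upper bound, let $u$ be as in (b), $t=t(u)$ and $y=|t-\tau|$. Then $u=t\dd+\Op(\delta(t))$ and $\delta(t)\le\delta(\tau)+\sqrt y$. Put $\theta=c(1+r)^{-1/3}$. If $t>\tau$, move $\rho$ by $\theta$ away from the midpoint of $[\rho_-,\rho_+]$; otherwise move it by $\theta$ towards the midpoint. The resulting parameter $\rho'$ satisfies
\[
(t-\tau)(\ell-\Lambda_{\rho'}(\dd))\le-c\theta y,\qquad \Lambda_{\rho'}(\xi_\rho)\le1+C\theta^2 .
\]
After $u$ the geodesic avoids $\TT$. Hence Lemma \ref{lem:tube}(c) and \eqref{eq:U} give
\begin{align*}
\LL(v)&\le\ell t+\Lambda_{\rho'}(v-t\dd)+\Op(E+\sqrt y)\\
&=\ell\tau+(t-\tau)(\ell-\Lambda_{\rho'}(\dd))+r\Lambda_{\rho'}(\xi_\rho)+\Op(E+\sqrt y)\\
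&\le H(v)-\tfrac c2\theta y+\Op(E).
\end{align*}
In the last step we used $\theta^2r\le CE$ and \eqref{eq:young}. Together with the lower bound, this proves (a) and $y\prec E/\theta$.

It follows that $\sqrt y\prec E$ and $(1+|v-u|)^{1/3}\prec E$. By (a) and \eqref{eq:sign},
\[
\LL(u;v)=\LL(v)-\LL(u)\ge H(v)-\ell t-\Op(E)\ge\Lambda_\rho(v-u)-\Op(E).
\]
Comparing this with \eqref{eq:U}, applied to the parts of the geodesic from $u$ to $w$ and from $w$ to $v$, proves the last claim.
\end{proof}

\section{Dual weights and the sides of the rectangle}\label{sec:dual}

\subsection{Time reversal}

Define the dual weights
\begin{equation}\label{eq:dualw}
\omega^*_v=\min\{\LL(v+e_1),\LL(v+e_2)\}-\LL(v),
\end{equation}
and let $\LL^*(v)$ be the last passage time from $(1,1)$ to $v$ for these weights. For $q\ge(2,2)$, let $R_q=\{v\in\N^2:v\le q\}$ and $R_q^\circ=R_{q-(1,1)}$. The \emph{north side} of $R_q$ consists of the points $(i,q_2)$ with $i<q_1$, and the \emph{east side} of the points $(q_1,j)$ with $j<q_2$. For $w$ on a side, let $w^\circ$ be its neighbor in $R_q^\circ$.

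\begin{lem}\label{lem:dual}
Under $\PP$, the dual weights on $R_q^\circ$ and the values of $\LL$ on $R_q\setminus R_q^\circ$ have joint density
\[
\exp\Big(-\LL(q)-\sum_{v\in R_q^\circ}\omega^*_v\Big)
\]
on the set where $\omega^*\ge0$, $\LL$ is nondecreasing along each side up to and including $q$, and
\begin{equation}\label{eq:barrier}
\LL(w)\ge\LL^*(w^\circ)\qquad\text{for all $w$ on the two sides.}
\end{equation}
\end{lem}

\begin{proof}
The maps $\omega|_{R_q}\mapsto\LL|_{R_q}$ and $\LL|_{R_q}\mapsto(\omega^*|_{R_q^\circ},\LL|_{R_q\setminus R_q^\circ})$ are bijections of $\R^{R_q}$. They are triangular with diagonal entries $\pm1$, so they preserve Lebesgue measure.

The weights are nonnegative exactly when $\LL(1,1)\ge0$ and $\LL$ is nondecreasing along every edge. For edges starting in $R_q^\circ$, the latter condition says that $\omega^*\ge0$. The other edges run along the sides. Iterating \eqref{eq:dualw} gives $\LL(1,1)=\min_w\{\LL(w)-\LL^*(w^\circ)\}$, so the condition $\LL(1,1)\ge0$ is \eqref{eq:barrier}.

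Finally, since the maximum and minimum of two numbers add up to their sum,
\[
\omega_{v+e_1+e_2}-\omega^*_v=\LL(v+e_1+e_2)-\LL(v+e_1)-\LL(v+e_2)+\LL(v).
\]
Sum over $v\in R_q^\circ$, and add the weights of the first row and column, whose total is $\LL(q_1,1)+\LL(1,q_2)-\LL(1,1)$. We obtain $\sum_{R_q}\omega=\LL(q)+\sum_{R_q^\circ}\omega^*$.
\end{proof}

For $q=z$, the law under $\PP_N$ is obtained by setting $\LL(z)=T$ in this density and normalizing.

\begin{cor}\label{cor:dom}
Under $\PP_N$, the dual weights on $R_z^\circ$ are stochastically dominated by i.i.d.\ $\Exp(1)$ weights. In particular, they satisfy \eqref{eq:U}.
\end{cor}

\begin{proof}
Integrate out the values on the sides. The density of $\omega^*$ with respect to the i.i.d.\ law is proportional to the volume of the set of allowed values. By \eqref{eq:barrier}, this volume decreases in $\omega^*$. Apply Harris' inequality.
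\end{proof}

\subsection{Removing the barrier}

Call $q$ \emph{admissible} if $q=z$, or if $q\in R$, $\sqrt N\le q_2<z_2$ and $\psi(q),t_-(q)\ge cq_2$ for a fixed $c>0$. For a constant $A$, let $o$ be the leftmost lattice point in the row of $q$ such that
\[
t_-(o)\ge q_2^{2/3}(\log N)^A .
\]
Write $q=o+ke_1$, so that $k\asymp q_2$. Define
\[
U^q_j=\frac{\LL(o+je_1)-\LL(o)}{\LL(q)-\LL(o)},\qquad 0\le j\le k .
\]
For $q=z$, define $\hat o$ and $\hat U$ in the same way along the east side, using $t_+$. Let $\mathcal B=\{z-x:(1,1)\le x\le(\varepsilon N,\varepsilon N)\}$, where $\varepsilon>0$ is small and fixed.

\begin{lem}\label{lem:row}
If $A$ is large enough, the following hold under $\PP_N$, up to negligible errors in total variation.
\begin{enumerate}[(a)]
\item For admissible $q$, the vector $U^q$ has the law in (R6) and is independent of $(\LL(o),\LL(q))$.
\item The vectors $U^z$ and $\hat U$ have the law in (R6), and $\omega^*|_{\mathcal B}$ is i.i.d.\ $\Exp(1)$. These three objects and $(\LL(o),\LL(\hat o),\LL(z))$ are independent.
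\end{enumerate}
\end{lem}

\begin{proof}
We start with (b), so $q=z$. Condition on the dual weights outside $\mathcal B$, and on the values of $\LL$ on $R\setminus R_z^\circ$ except those strictly between $o$ and $z$ or between $\hat o$ and $z$. For small $\varepsilon$, the constraints \eqref{eq:barrier} at the conditioned points do not involve $\mathcal B$. By Lemma \ref{lem:dual}, the conditional law of $(U^z,\hat U,\omega^*|_{\mathcal B})$ is therefore the asserted product law, conditioned on \eqref{eq:barrier}. So it suffices to resample this triple from the product law and show that a violation of \eqref{eq:barrier} is negligible.

By symmetry, consider $w=o+je_1$ and put $t=t_-(w)$. The resampled dual weights are still dominated by i.i.d.\ weights. Hence \eqref{eq:U} gives
\begin{equation}\label{eq:bar1}
\LL^*(w^\circ)\le\Lambda_-(w)-c\,t^2/q_2+(\log N)^Cq_2^{1/3}.
\end{equation}
At $o$ and $q$ we have $H=\Lambda_-$ and $E\le C\sqrt{t_-}$. Thus Proposition \ref{prop:apriori}(a) gives $|\LL-\Lambda_-|\le(\log N)^C\sqrt{t_-}$ at both points. The square root is concave, so the linear interpolation between these two values obeys the same bound. By (R6), the resampled value at $w$ differs from the interpolation by $\Op(\sqrt j)$, and $j\le Ct$. Therefore
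\begin{equation}\label{eq:bar2}
\LL(w)\ge\Lambda_-(w)-(\log N)^C\sqrt t .
\end{equation}
The exponents $C$ in \eqref{eq:bar1} and \eqref{eq:bar2} do not depend on $A$. Since $t^2/q_2\ge(\log N)^{3A/2}\sqrt t$ and $\sqrt t\ge q_2^{1/3}$, the constraint \eqref{eq:barrier} holds when $A$ is large. This proves (b), and (a) for $q=z$.

Now let $q\ne z$. On the north side of $R_q$ we have $\psi\ge cq_2$, so this side is disjoint from $\TT$. Let $\Pi$ be the family of paths from $(1,1)$ to $z$ whose last point in $R_q$ is not on the north side. By Lemma \ref{lem:TV}, we may work under $\PP^\Pi$. The variable $M_\Pi$ is a function of the weights outside $R_q$ and of the values of $\LL$ on the east side and at $q$. Condition on these, on $\omega^*|_{R_q^\circ}$, and on the values on the north side up to $o$. By Lemma \ref{lem:dual}, $U^q$ then has the law in (R6) conditioned on \eqref{eq:barrier}. The estimates \eqref{eq:bar1} and \eqref{eq:bar2} apply as before.
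\end{proof}

We fix such an $A$. Proposition \ref{prop:apriori}(a) gives
\begin{equation}\label{eq:mean}
\frac{\LL(q)-\LL(o)}k=\frac1{\rho_-}+\Op(q_2^{-1/2}),\qquad\text{with error $\Op(N^{-2/3})$ if $q=z$.}
\end{equation}
Multiplying $l$ i.i.d.\ exponential variables by $1+\epsilon$ changes their law by $O(|\epsilon|\sqrt l)$ in total variation. Combining this with Lemma \ref{lem:row}, (R6) and \eqref{eq:mean}, we obtain the following.

\begin{cor}\label{cor:walk}
Let $q$ be admissible. Suppose that $l\le q_2^{1-\epsilon}$ for a fixed $\epsilon>0$, or that $q=z$ and $l=o(N)$. Then any $l$ of the increments of $\LL$ between $o$ and $q$ are within total variation distance $o(1)$ of i.i.d.\ $\Exp(\rho_-)$ variables.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The same argument shows that the last $l$ increments along the east side are asymptotically i.i.d.\ $\Exp(1-\rho_+)$. By Lemma \ref{lem:row}(b), the two families of increments and $\omega^*|_{\mathcal B}$ are asymptotically independent in total variation. By \eqref{eq:dualw}, the field $G'(x)=\LL(z)-\LL(z-x)$ satisfies $G'(x)=\max\{G'(x-e_1),G'(x-e_2)\}+\omega^*_{z-x}$. This is the recursion that defines $G$.
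\end{proof}

\subsection{The two Brownian bridges}

\begin{lem}\label{lem:sides}
There is a coupling of $\PP_N$ with independent Brownian bridges $B_\pm$ such that:
\begin{enumerate}[(a)]
\item $\LL(w)=Y_-(w)+\Op(N^{1/3})$ if $w=z$, or if $w$ is on the north side of $R$ and $t_-(w)\ge0$, or if $w$ is within $O(1)$ of one of the rays $\R_+\xi_-$ and $z+\R_+\xi_-$;
\item the same holds for $Y_+$, the east side, $t_+$ and $\xi_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Using Lemma \ref{lem:row}(b) and (R6), couple $U^z$ with $B_-$ and $\hat U$ with $B_+$, the two bridges being independent. We prove (a); part (b) is symmetric. Let $t_0=t_-(o)\prec N^{2/3}$.

Near the two rays, and on the part of the north side where $0\le t_-\le t_0$, we have $H=\Lambda_-+O(1)$, $E\prec N^{1/3}$ and $|W_-(t_-)|\prec N^{1/3}$. There the claim follows from Proposition \ref{prop:apriori}(a).

For $w=o+je_1$, this bound at $o$, \eqref{eq:mean} and (R6) give
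\[
\LL(w)-\Lambda_-(w)=\rho_-^{-1}(kU^z_j-j)+\Op(N^{1/3})=\rho_-^{-1}\sqrt k\,B_-(j/k)+\Op(N^{1/3}).
\]
Since $t_-(e_1)=(\rho_-\sigma_-)^{-2}$, we have $k=\rho_-^2\sigma_-^2(N-t_0)$ and $j/k=(t_-(w)+O(t_0))/N$. Now apply \eqref{eq:holder}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the coupling of Lemma \ref{lem:sides}. Let $\CC=\{v\in R:t_+(v)\ge0,\ t_-(v)\ge0\}$. On $\CC$ we have $H=\min\{\Lambda_+,\Lambda_-\}$, and hence $F=\min\{Y_+,Y_-\}$.

The following estimate is used twice. Suppose that a path from $u$ to $v$ has weight $X$ satisfying \eqref{eq:U}, and let $y=|t_-(v)-t_-(u)|$. Then $|\chi_-(v-u)|=\sigma_-^2y$, so \eqref{eq:holder} and \eqref{eq:young} give
\begin{equation}\label{eq:transport}
X\le\Lambda_-(v-u)-cy^2/N+\Op(N^{1/3})\le Y_-(v)-Y_-(u)+\Op(N^{1/3}).
\end{equation}

\subsection{Upper bound in $\CC$}

Let $v\in\CC$. If $t_-(v)\le N$, follow the ray $v+\R_+\xi_-$ to the row of $z$, and round up to a lattice point $w\ge v$. Lemma \ref{lem:sides}(a) applies to $w$, and $t_-(w)=t_-(v)+O(1)$. By Lemma \ref{lem:tube}(a),
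\[
\LL(v)\le\LL(w)-\LL(v;w)\le Y_-(w)-\Lambda_-(w-v)+\Op(N^{1/3})=Y_-(v)+\Op(N^{1/3}).
\]

If $t_-(v)>N$, the direction of $x=z-v$ lies between $\xi_-$ and $e_2$, so $\psi(x)\ge c|x|$. Then $H(v)\le\Lambda_+(v)\le\Lambda_-(v)-c|x|$. By Proposition \ref{prop:apriori}(a), \eqref{eq:Ez} and \eqref{eq:young}, we get $\LL(v)\le\Lambda_-(v)+\Op(1)=Y_-(v)+\Op(1)$.

The argument for $Y_+$ is symmetric. Hence
\begin{equation}\label{eq:upperC}
\LL(v)\le\min\{Y_+(v),Y_-(v)\}+\Op(N^{1/3})\qquad\text{for }v\in\CC .
\end{equation}

\subsection{Lower bound in $\CC$}

The \emph{dual path} from $v\in R\setminus\{z\}$ steps from each $u\in R_z^\circ$ to whichever of $u+e_1$ and $u+e_2$ has the smaller value of $\LL$. Ties have probability zero. The path stops on reaching the north or east side. Along it, $\LL$ increases at each step by the dual weight of the vertex being left.

Suppose that $v\in\CC$ and that its dual path ends on the north side. Let $w$ be the first point of the path that is on the north side or has $t_-(w)<0$. In the second case $t_-(w)=O(1)$, so $w$ is within $O(1)$ of $\R_+\xi_-$. In both cases Lemma \ref{lem:sides}(a) applies to $w$. By Corollary \ref{cor:dom}, the bound \eqref{eq:transport} applies to the dual weight $\LL(w)-\LL(v)$. Therefore
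\begin{equation}\label{eq:lowerC}
\LL(v)\ge Y_-(v)-\Op(N^{1/3})\qquad\text{if the dual path from $v\in\CC$ ends on the north side.}
\end{equation}
Symmetrically, $\LL(v)\ge Y_+(v)-\Op(N^{1/3})$ if it ends on the east side. With \eqref{eq:upperC}, this proves part (a) on $\CC$.

\subsection{Points outside $\CC$}

Let $v\in S_K\setminus\CC$. By symmetry we may assume that $\psi(v)\ge0$. Then $v=t\dd+r\xi_-$ with $t=t_-(v)$ and $r\ge0$. We have $\psi(v)\asymp r$ and $t_+(v)=t+O(r)$.

If $0\le t\le N$, then $v\notin R$, so $v_2>z_2$ and $N-t\le Cr$. Thus $\min\{t,N-t\}\le Cr$ in all cases, and \eqref{eq:holder} gives $|W_\pm(t_\pm(v))|\prec1+\sqrt r$. By \eqref{eq:young},
\[
F(v)=H(v)+\min\{W_-(t),\ \psi(v)+W_+(t_+(v))\}=H(v)+W_-(t)+\Op(1).
\]
If $t\notin(0,N)$, then $W_-(t)=0$ and $E(v)=O(N^{1/3})$, and the claim is Proposition \ref{prop:apriori}(a).

It remains to show that $\LL(v)=Y_-(v)+\Op(N^{1/3})$ in the half-strip $\Sigma=\{v:v_2>z_2,\ 0<t_-(v)<N\}$. For the lower bound, follow the ray $v-\R_+\xi_-$ to the row of $z$, and round up to a lattice point $w\le v$. Then use $\LL(v)\ge\LL(w)+\LL(w;v)$ with Lemmas \ref{lem:sides}(a) and \ref{lem:tube}(a).

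For the upper bound, let $w$ be the last point outside $\Sigma$ on the geodesic to $v$. Either $w$ is on the north side with $t_-(w)\ge0$, or it is within $O(1)$ of $\R_+\xi_-$ or $z+\R_+\xi_-$. So Lemma \ref{lem:sides}(a) applies to $w$. After $w$ the geodesic avoids $\TT$, so \eqref{eq:transport} applies to $\LL(v)-\LL(w)$. This completes the proof of part (a).

\subsection{The geodesic}

Let $u=t\dd+s\ee\in\Gamma$. Since $u\in\TT$, we have $|s|\prec\delta(t)$ and $t_\pm(u)=t+\Op(\delta(t))$. If $u-e_1$ or $u-e_2$ is not in $\CC$, it follows that $|u|\prec1$. Then all terms in (b) are $\Op(1)$. So assume that both points are in $\CC$.

We claim that the dual path $v^0,v^1,\dots$ from $v^0=u-e_1$ ends on the north side. Let $u=u^0,u^1,\dots$ be the subsequent points of $\Gamma$. The points $v^i+e_1$ and $u^i$ are on the same antidiagonal, and we show by induction that the first is weakly to the left of the second. This order could fail at step $i+1$ only if $v^i+e_1=u^i$, the geodesic steps up, and the dual path steps right. But if the geodesic enters $v^i+e_1+e_2$ from $v^i+e_1$, then $\LL(v^i+e_1)>\LL(v^i+e_2)$, and the dual path steps up. So the order persists, and the dual path never reaches the column of $z$.

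In the same way, the dual path from $u-e_2$ ends on the east side. Since $\LL(u)\ge\LL(u-e_i)$ for $i=1,2$, the bounds \eqref{eq:lowerC} and \eqref{eq:upperC} give $\LL(u)=Y_\pm(u)+\Op(N^{1/3})$ for \emph{both} signs. By \eqref{eq:holder}, this reads
\[
\LL(u)=\ell t\mp s+W_\pm(t)+\Op(N^{1/3}).
\]
Adding and subtracting the two equations proves (b). \qed

\begin{proof}[Proof of Corollary \ref{cor:conj}]
The law of large numbers follows from $|F-H|\prec\sqrt N$. At $(xaN,ybN)$ with $x\ne y$, the difference $|\Lambda_+-\Lambda_-|$ has order $N$. So the minimum in \eqref{eq:F} selects the sign $+$ if $y<x$ and the sign $-$ if $y>x$. At $v=tN\dd+s\sqrt N\ee$, we have $F=\min\{Y_+,Y_-\}$, $\Lambda_\pm(v)=t\ell N\mp s\sqrt N$ and $t_\pm(v)=tN+O(\sqrt N)$. The three limits now follow from Theorem \ref{thm:main} and \eqref{eq:holder}. They are joint because they hold in one coupling.
\end{proof}

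\section{Proof of Theorem \ref{thm:kpz}}\label{sec:kpz}

Transposing the lattice exchanges the roles of $\rho_+$ and $\rho_-$ and reverses $x$. So in cases (b) and (c) we may assume that $\rho=\rho_-$.

In case (c) we may also assume that $r$ is so small that $p/N$ is interior to $[0,a]\times[0,b]$. Indeed, increasing $r$ by $t_0$ replaces $\mathfrak h_N(x,t)$ by $\mathfrak h_N(x,t_0+t)-\mathfrak h_N(0,t_0)$. This operation preserves the law of $\mathfrak h^\R$, because Brownian motion is invariant for the KPZ fixed point up to a height shift \cite{MQR21}.

We read off the initial condition on a suitable row, and then evolve it with the i.i.d.\ weights $\tilde\omega$.

\subsection{The initial condition}

If $p\ne0$, let $w_0$ be $p$ rounded up. If $p=0$, choose $w_0$ in the row $\lceil N^{9/10}\rceil$: in case (a) it is the point nearest to $\R_+\xi_\rho$, and in case (b) it is the point $o$ of Section \ref{sec:dual}. In all cases $\Lambda_\rho(w_0-p)=o(N)$ and $\chi_\rho(w_0-p)=o(N^{2/3})$. For $|j|\le N^{4/5}$, put
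\[
w_j=w_0+je_1,\qquad S(j)=\LL(w_j)-\LL(p)-\Lambda_\rho(w_j-p).
\]
By Proposition \ref{prop:apriori}(a), $|S(0)|\prec N^{3/10}$. Call each of the half-windows $j\ge0$ and $j\le0$ \emph{Brownian} if $J$ contains the corresponding half-line, and \emph{steep} otherwise.

On the Brownian half-windows, the increments of $\LL(w_j)$ are jointly within total variation distance $o(1)$ of i.i.d.\ $\Exp(\rho)$ variables. This is Corollary \ref{cor:walk}. We apply it with $q=z$ if $p=z$, and otherwise with $q$ halfway between $w_0$ and the diagonal, in the same row.

On a steep half-window, we claim that
\begin{equation}\label{eq:steep}
S(j)\le-cj^2N^{-9/10}+\Op(N^{3/10}).
\end{equation}

Suppose first that $p=0$. There $\tau(w_j)\prec N^{3/5}$, so $E(w_j)\prec N^{3/10}$. Where $\tau(w_j)=0$, we have $H=g$ and $\Lambda_\rho(w_j)-g(w_j)\ge c\chi_\rho(w_j)^2N^{-9/10}$. Also $\chi_\rho(w_j)=j/\rho^2+\Op(N^{3/5})$. The remaining points have $|j|\prec N^{3/5}$ and $H=\Lambda_\rho$. So \eqref{eq:steep} follows from Proposition \ref{prop:apriori}(a).

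Suppose next that $p=z$. Then $H(w_j)=T+\min\{j/\rho_-,j/\rho_+\}$, which is at most $T+j/\rho-c|j|$ on a steep half-window. Proposition \ref{prop:apriori}(a), \eqref{eq:Ez} and \eqref{eq:young} give $S(j)\le-c|j|+\Op(1)$. This implies \eqref{eq:steep}.

\subsection{The variational formula}

Fix $(x,t)$, and let $v$ be a lattice point within $O(1)$ of $p+tN\xi_\rho+xN^{2/3}\eta_\rho$. Let $G_j(v)$ be the last passage time from $w_j+e_2$ to $v$ for the weights $\tilde\omega$, counting both endpoints. We claim that, outside a negligible event,
\begin{equation}\label{eq:var}
\LL(v)=\max_{|j|\le N^{4/5}}\{\LL(w_j)+G_j(v)\}.
\end{equation}

Let $u$ be the last point of $\TT$ on the geodesic to $v$. It is not above the row of $w_0$. For $p=z$ this is clear. In the other cases it follows from Proposition \ref{prop:apriori}(b), which gives $t(u)\prec N^{2/3}$ if $p=0$, and $t(u)=\tau N+\Op(N^{5/6})$ in case (c). Moreover, $\rho(v)=\rho+O(N^{-1/3})$ and $E(v)=O(\sqrt N)$. So the same proposition shows that the geodesic leaves the row at a point $w_j$ with $|j|\prec N^{3/4}$. This proves the inequality $\le$ in \eqref{eq:var}.

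Conversely, by Lemma \ref{lem:iid}, the $\tilde\omega$-geodesic from $w_j+e_2$ to $v$ stays within $\Op(N^{2/3})$ of the segment joining its endpoints. It therefore avoids $\TT$. Indeed, if $p=z$ it is outside $R$, and otherwise the segment is at distance at least $cN^{9/10}$ from $\TT$. So its weight is the same for $\omega$ and $\tilde\omega$, and \eqref{eq:var} follows.

Put $D_j(v)=G_j(v)-\Lambda_\rho(v-w_j)$. Since $\Lambda_\rho(v-p)=tN+O(1)$, we obtain
\begin{equation}\label{eq:var2}
\kappa N^{1/3}\mathfrak h_N(x,t)=\max_{|j|\le N^{4/5}}\{S(j)+D_j(v)\}+O(1).
\end{equation}
By the discussion after Lemma \ref{lem:TV}, we may treat $S$ and $D$ as independent.

\subsection{Passing to the limit}

Write $j=2\kappa^2\rho^2yN^{2/3}$. By (R4), $D_j(v)/(\kappa N^{1/3})$ converges to $\mathfrak L(y,0;x,t)$, locally uniformly in $y$ and jointly for finitely many $(x,t)$. By Donsker's theorem, $S(j)/(\kappa N^{1/3})$ converges to $\mathfrak b(y)$ on the Brownian half-windows. It remains to control the rest of the maximum in \eqref{eq:var2}.

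Consider a steep half-window. By \eqref{eq:U} we have $D_j(v)\prec N^{1/3}$. By \eqref{eq:steep}, the terms with $|j|\ge N^{13/20}$ are then at most $-cN^{2/5}$, and can be discarded. The other terms have $y\to0$ and $S(j)\le o(N^{1/3})$. By (R4) and the continuity of $\mathfrak L$, they exceed the term $j=0$ by at most $o(N^{1/3})$ in probability. So a steep half-window may be replaced by the single index $j=0$.

Consider a Brownian half-window, say $j\ge0$. Up to an event of probability $o(1)$, we have $\LL(w_j)-\LL(w_0)=X_j$ on it, where $X$ is a two-sided $\Exp(\rho)$ random walk independent of $\tilde\omega$ above the row. Let $v'=v+\lfloor AN^{2/3}\rfloor e_1$, where $A$ now denotes a large parameter, and let $j'$ maximize $X_j+G_j(v')$ over all $j$. By (R5), $0\le j'\le2AN^{2/3}$ with a probability that tends to one as $N\to\infty$ and then $A\to\infty$. For $j>j'$, a path from $w_j+e_2$ to $v$ meets every path from $w_{j'}+e_2$ to $v'$. Exchanging their final parts gives
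\[
G_j(v)-G_{j'}(v)\le G_j(v')-G_{j'}(v')\le X_{j'}-X_j .
\]
So the indices $j>2AN^{2/3}$ can be discarded. A Brownian half-window $j\le0$ is treated in the same way, with $v'=v-\lfloor AN^{2/3}\rfloor e_1$.

Thus, with probability as close to one as we like, the maximum in \eqref{eq:var2} may be restricted to $y\in J\cap[-A',A']$ for a large $A'$, at a cost $o(N^{1/3})$. The restricted maxima, divided by $\kappa N^{1/3}$, converge jointly in distribution to
\[
\sup_{y\in J\cap[-A',A']}\{\mathfrak b(y)+\mathfrak L(y,0;x,t)\}.
\]
These increase to $\mathfrak h^J(x,t)$ as $A'\to\infty$, and the theorem follows. \qed

\end{document}
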